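\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{On approximation of real unimodular matrices \\ by integer ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}[1]{{#1}^\intercal}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\gge}{\succcurlyeq}

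\begin{document}

\maketitle

\begin{abstract}
  We prove that for $n\geq10$ every real $n\times n$ matrix $A$ of determinant $1$ lies within $\|A\|^{1/2+o(1)}$ of an integer matrix of determinant $1$, and that the exponent $1/2$ is best possible. For $n\leq9$ we obtain somewhat larger exponents. The integer matrix can also be taken in a prescribed residue class.
\end{abstract}

\section{History and main results} \label{sec:intro}

Let $n\geq2$ and let $A$ be a real $n\times n$ matrix whose determinant is an integer. We look for an integer matrix $B$ with
\begin{equation} \label{eq:problem}
  \det B=\det A
\end{equation}
and with the operator norm $\|B-A\|$ as small as possible. Rounding the entries does not help, as it may change the determinant by a quantity of order $\|A\|^{n-1}$. The problem has two extreme cases. In the first one $\det A$ has the order of $\|A\|^n$. In the second one $\det A=1$, and this is the case we study.

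\begin{definition}
  The \emph{rounding exponent} $\vartheta_n$ is the infimum of the real numbers $\gamma$ for which
  \[ \dist(A,\SL_n(\Z))\ll\|A\|^\gamma\qquad\text{for all }A\in\SL_n(\R). \]
\end{definition}

Unless indicated otherwise, implied constants and the constants denoted by $C$ depend only on $n$.

\subsection{Growing determinant}

The first case of \eqref{eq:problem} was considered by Tijdeman \cite{tijdeman} for $n=2$ and by Harman \cite{harman} for all $n$. The following statement is due to Harman, except for the exponent $2/3$, which is due to Sardari \cite{sardari}. See also the discussion in \cite{kamber_varju} and the recent preprint \cite{recent}.

\begin{classic} \label{t:harman}
  Let $\Omega\subset\SL_n(\R)$ be compact, let $m$ be a positive integer, $T=m^{1/n}$, and $A\in T\Omega$. Then there is an integer matrix $B$ satisfying \eqref{eq:problem} and
  \[ \|B-A\|\ll_{\Omega,\e}T^{\gamma+\e}, \]
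  where $\gamma=2/3$ for $n=2$ and $\gamma=3/4$ for $n\geq3$. The statement is false for every $\gamma<1/2$.
\end{classic}

\subsection{Determinant one}

A large matrix of determinant $1$ is almost degenerate, so Theorem \ref{t:harman} says nothing about $\vartheta_n$. The limit distribution of the rescaled group $T^{-1}\SL_n(\Z)$ was found by Maucourant \cite{maucourant}, and spectral methods for counting its points in regular domains were developed by Gorodnik and Nevo \cite{gorodnik_nevo}. For $n=2$ one can use Kloosterman sums. A statement of this type, with any exponent greater than $3/4$, is applied by Moshchevitin in \cite{moshchevitin}. As far as we know, $\vartheta_n$ has not been determined for any $n$, and no explicit nontrivial upper bound has been recorded for $n\geq3$.

Our main result is

\begin{theorem} \label{t:main}
  If $n\geq10$, then $\vartheta_n=1/2$. More precisely, for all large $T$
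  \[ T^{1/2}\ll\max_{A\in\SL_n(\R),\ \|A\|\leq T}\dist(A,\SL_n(\Z))\ll T^{1/2}(\ln T)^C. \]
\end{theorem}

For $n\leq9$ we do not determine $\vartheta_n$. To state what we can prove, set
\[ \varkappa_n=
   \begin{cases}
     (n-1)^{-1}, & \text{if }n=2,3, \\
     (n-1)^{-2}, & \text{if }4\leq n\leq9, \\
     0, & \text{if }n\geq10,
   \end{cases}
   \qquad\qquad
   \gamma_n=\frac{1+\varkappa_n}{2+\varkappa_n}\,. \]

\begin{theorem} \label{t:all_n}
  For every $n\geq2$ we have $1/2\leq\vartheta_n\leq\gamma_n$.
\end{theorem}

The numbers $\gamma_2,\ldots,\gamma_9$ are
\[ \frac23\,,\quad\frac35\,,\quad\frac{10}{19}\,,\quad\frac{17}{33}\,,\quad\frac{26}{51}\,,\quad\frac{37}{73}\,,\quad\frac{50}{99}\,,\quad\frac{65}{129}\,. \]
The first of them is Selberg's exponent in the hyperbolic circle problem, and we claim no novelty for it.

\subsection{Congruence conditions}

The non-Archimedean counterpart of our question asks for a small integer matrix of determinant $1$ in a given residue class. It was raised by Sarnak \cite{sarnak}, who treated $n=2$. Kamber and Varj\'u \cite{kamber_varju} proved

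\begin{classic} \label{t:kamber_varju}
  Each element of $\SL_n(\Z/q\Z)$, $q\geq2$, has a lift to $\SL_n(\Z)$ of norm $\ll q^2\ln q$. There is an element all of whose lifts have norm $\gg_\e q^{2-\e}$.
\end{classic}

Our method allows us to impose both kinds of conditions at once.

\begin{theorem} \label{t:congruence}
  Let $n\geq2$, let $q$ be a positive integer, and let $T\geq q^2$. For each $A\in\SL_n(\R)$ with $\|A\|\leq T$, every element of $\SL_n(\Z/q\Z)$ has a lift $B\in\SL_n(\Z)$ such that
  \[ \|B-A\|\ll q^{2-2\gamma_n}\,T^{\gamma_n}(\ln2T)^C. \]
\end{theorem}

For $n\geq10$ the bound is $qT^{1/2}(\ln2T)^C$. The case $q=1$ gives the upper bounds in Theorems \ref{t:main} and \ref{t:all_n}. The case $T=q^2$ gives the first part of Theorem \ref{t:kamber_varju} with a larger power of the logarithm. We do not claim that Theorem \ref{t:congruence} is sharp between these two cases.

\subsection{Arbitrary lattices}

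The proof reduces the dimension, and the lattices appearing after the reduction may be very different from $\Z^n$. We therefore need a more general statement.

\begin{definition}
  A lattice of rank $m$ in a Euclidean space is called \emph{fine} if it contains $m$ linearly independent vectors of length at most $1$.
\end{definition}

Let $M$ and $K$ be lattices of rank $n$ spanning Euclidean spaces $E$ and $F$. For $\vec g\in E$ and $\vec y\in F$ we denote by $\vec g\otimes\vec y$ the operator $\vec x\mapsto\langle\vec y,\vec x\rangle\vec g$ from $F$ to $E$. Once orientations are fixed, each element of $M\otimes K$ has an integer determinant, namely that of its coefficient matrix in positively oriented bases of $M$ and $K$.

\begin{definition}
  A \emph{unimodular class modulo $q$} is a set of the form
  \[ \cS=\big\{ B\in B_0+q(M\otimes K) \,\big|\, \det B=1 \big\}, \]
  where $B_0\in M\otimes K$, $\det B_0\equiv1\pmod q$, and the orientations are arbitrary.
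\end{definition}

\begin{theorem} \label{t:lattices}
  Let $M$ and $K$ be fine lattices of rank $n\geq2$, and let $\cS\subset M\otimes K$ be a unimodular class modulo $q$. Let $D\geq1$ and $Z=D^{\varkappa_n}$. If $A:F\to E$ is a degenerate operator and
  \begin{equation} \label{eq:norm}
    \|A\|\leq q^2ZD^2,
  \end{equation}
  then
  \begin{equation} \label{eq:goal}
    \dist(A,\cS)\ll q^2ZD\,\ell^C,\qquad\text{where }\ \ell=\ln\frac{3qD}{\det M\det K}\,.
  \end{equation}
\end{theorem}

Theorem \ref{t:congruence} is obtained by taking $M=K=\Z^n$ and defining $D$ by $q^2D^{2+\varkappa_n}=T$. Indeed, the least singular value of $A\in\SL_n(\R)$ is at most $1$. Replacing it by zero, we get a degenerate matrix which satisfies \eqref{eq:norm} and lies within distance $1$ of $A$. Moreover, $q^2ZD=q^{2-2\gamma_n}T^{\gamma_n}$ and $\ell\ll\ln2T$.

Let us describe the argument for $q=Z=1$. We look for $B$ in the form $\sum\vec g_i\otimes\vec y_i$, where the $\vec g_i$ and the $\vec y_i$ are bases of $M$ and $K$ consisting of vectors of length at most about $D$. All the $\vec y_i$ but one can be found by rounding. The last one is determined modulo the lattice $\La$ generated by the others, so its contribution to the error is the covering radius of $\La$ times the length of the corresponding $\vec g_i$. A good rational approximation to the normal of the image of $A$ makes this $\vec g_i$ short. The absence of good rational approximations to the kernel of $A$ allows us to make the covering radius small. After transposing $A$, if necessary, both effects are available.

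Sections \ref{sec:primitive}, \ref{sec:transference} and \ref{sec:factorization} contain the tools, which already suffice for $n=2,3$. They are combined in Section \ref{sec:main_lemma}. Theorem \ref{t:lattices} is proved in Section \ref{sec:proof}, and the lower bounds in Theorems \ref{t:main} and \ref{t:all_n} are proved in Section \ref{sec:lower}.

\section{Primitive systems} \label{sec:primitive}

In Sections \ref{sec:primitive}--\ref{sec:proof} the symbols $M$, $K$, $\cS$, $q$, $D$, $\ell$ are as in Theorem \ref{t:lattices}, and $1\leq Z\leq D$. Increasing $D$ by a bounded factor changes only the constants, so we assume that $D$, and hence $\ell$, is large in terms of $n$. We write $a\lle b$ if $a\ll\ell^Cb$.

We use the following classical facts for lattices of rank $m\leq n$ (see \cite{cassels}). The product of the Euclidean successive minima has the order of the determinant (Minkowski). If a lattice has $m$ independent vectors of norm at most $\lambda$, for some norm, then it has a basis of vectors of norm $\ll\lambda$, and its covering radius is $\ll\lambda$. The product of the last minimum of a lattice and the first minimum of the dual lattice in the dual norm is $\ll1$ (Mahler \cite{mahler}). The dual of a lattice $L$ is denoted by $L^\ast$.

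A system of lattice vectors is \emph{primitive} if it can be extended to a basis. The orthogonal projection of a fine lattice along the span of some of its vectors is again a fine lattice.

We also need Iwaniec's bound \cite{iwaniec} for the Jacobsthal function. By the Chinese remainder theorem it can be stated as follows.

\begin{proposition} \label{prop:iwaniec}
  Let $R$ be a positive integer, and let one residue class be chosen modulo each prime divisor of $R$. Then every interval of length $C\ln^2(2R)$ contains an integer lying in none of these classes.
\end{proposition}

The fact that fewer than $m$ vectors can be moved slightly so as to become a primitive system goes back to Davenport \cite{davenport} and Lekkerkerker \cite{lekkerkerker}. A version with congruences is used in \cite{kamber_varju}. We need the following form.

\begin{lemma} \label{l:rounding}
  Let $L$ be a fine lattice of rank $m\leq n$ with $\det L\geq e^{-O(\ell)}$ and with a basis $\vec f_1,\ldots,\vec f_m$. Let $r<m$, let $\vec y_1,\ldots,\vec y_{r-1}$ be a primitive system in $L$, and let $\vec a$ be a real vector in the span of $L$. Suppose that all these vectors have length at most $e^{O(\ell)}$. Let $\vec y^0\in L$ be such that $\vec y_1,\ldots,\vec y_{r-1},\vec y^0$ are independent modulo each prime divisor of $q$, and let $\phi$ be a nonzero linear form on the span of $L$.

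  Then there is $\vec y_r\in\vec y^0+qL$ such that the system $\vec y_1,\ldots,\vec y_r$ is primitive, $\phi(\vec y_r)\neq0$, and
  \[ \vec y_r-\vec a=q\sum_{i=1}^mt_i\vec f_i,\qquad t_i\in\R,\quad|t_i|\ll\ell^2. \]
  The same holds with $q$ replaced by $1$.
\end{lemma}

\begin{proof}
  Let a bar denote the projection along $\vec y_1,\ldots,\vec y_{r-1}$. The lattice $\bar L$ is fine, has rank at least $2$, and has determinant at least $e^{-O(\ell)}$. By Cramer's rule, its vectors of length at most $e^{O(\ell)}$ have coordinates at most $e^{O(\ell)}$ in a basis consisting of vectors of length $\ll1$. We need $\bar{\vec y}_r$ to be divisible by no prime. For the primes dividing $q$ this holds by hypothesis.

  Proposition \ref{prop:iwaniec} yields the following operation. Given $\vec y,\vec f\in L$ and $R\leq e^{O(\ell)}$, there are at least two integers $t$ with $|t|\ll\ell^2$ such that a prime $p\mid R$, $p\nmid q$, divides $\bar{\vec y}+qt\bar{\vec f}$ only if it divides both $\bar{\vec y}$ and $\bar{\vec f}$. Indeed, each $p$ excludes at most one residue class of $t$. We call the replacement of $\vec y$ by $\vec y+qt\vec f$ a \emph{shift along $\vec f$ modulo $R$}.

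  Among the vectors $\vec f_i$ and $\vec f_i+\vec f_j$ there is a vector $\vec f$ with $\bar{\vec f}\neq\vec 0$ and $\phi(\vec f)\neq0$. Let $R$ be the greatest common divisor of the coordinates of $\bar{\vec f}$. We may assume that $\bar{\vec f}_m\wedge\bar{\vec f}\neq0$. Start with $\vec y\in\vec y^0+qL$ such that $\vec y-\vec a\in q\sum[0,1]\vec f_i$, and shift it modulo $R$ along $\vec f_1,\ldots,\vec f_m$ in turn. Since the $\bar{\vec f}_i$ generate $\bar L$, the resulting $\bar{\vec y}$ is divisible by no prime factor of $R$. The choice at the last shift allows us to ensure that $\bar{\vec y}\wedge\bar{\vec f}\neq0$.

  Let $R'$ be the greatest common divisor of the coordinates of $\bar{\vec y}\wedge\bar{\vec f}$. Shift $\vec y$ along $\vec f$ modulo $R'$, choosing the result $\vec y_r$ so that $\phi(\vec y_r)\neq0$. A prime dividing $\bar{\vec y}_r$ would divide $R'$, and therefore both $\bar{\vec y}$ and $\bar{\vec f}$. This has been excluded.
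\end{proof}

If a basis of vectors of length $\ll1$ is used, Lemma \ref{l:rounding} gives $|\vec y_r-\vec a|\ll q\ell^2$.

\section{Transference lemma} \label{sec:transference}

For a unit vector $\vec u\in E$ we set
\[ Q(M,\vec u)=\min\Big(D^{\frac{n-2}{n-1}},\ \min_{\vec h\in M^\ast\setminus\{\vec 0\}}\max\big(|\vec h|,\ D\dist(\vec h,\R\vec u)\big)\Big), \]
and we define $Q(K,\vec v)$ for unit vectors $\vec v\in F$ in the same way. Since $M$ is fine, nonzero vectors of $M^\ast$ have length at least $1$, so $Q(M,\vec u)\geq1$.

Statement $(i)$ below is useful when $Q(M,\vec u)$ is large, and statement $(iii)$ when it is small. In the latter we find short vectors in the lattice orthogonal to two non-collinear points, a technique used by German in \cite[Section 6]{german}. It rests on the equality of the determinants of $\Z^n\cap V$ and $\Z^n\cap V^\perp$ for a rational subspace $V$ (see \cite{schmidt} or \cite[Section 3]{german}).

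\begin{lemma} \label{l:transference}
  Let $\vec u\in E$ be a unit vector and $Q=Q(M,\vec u)$.

  $(i)$ $M$ has a basis $\vec f_1,\ldots,\vec f_n$ with $|\vec f_i|\ll D/Q$ and $|\langle\vec f_i,\vec u\rangle|\ll1/Q$.

  $(ii)$ There are a unit vector $\vec u'$ with $|\vec u'-\vec u|\ll1/D$ and a nonzero $\vec w\in M$ orthogonal to $\vec u'$ such that $|\vec w|\ll D^{1/(n-1)}$.

  $(iii)$ If $n\geq3$, there are a unit vector $\vec u'$ with $|\vec u'-\vec u|\ll1/D$ and independent $\vec w_1,\ldots,\vec w_{n-2}\in M$ orthogonal to $\vec u'$ such that
  \[ \prod_{i=1}^{n-2}\max(1,|\vec w_i|)\ll Q. \]
\end{lemma}

\begin{proof}
  The first minimum of $M^\ast$ in the norm $\max(|\langle\vec h,\vec u\rangle|,D\dist(\vec h,\R\vec u))$ is at least $Q/2$. The dual norm is $|\langle\vec f,\vec u\rangle|+D^{-1}\dist(\vec f,\R\vec u)$. Hence $(i)$ follows from Mahler's inequality.

  Take vectors realizing the Euclidean successive minima of $M$ and multiply them by integers so that their lengths fall in $[1/2,1]$. They generate a lattice $M_0\subset M$, and $\det M_0\gg1$ by Minkowski's theorem. Thus $M_0$ is the image of $\Z^n$ under an operator which is bounded together with its inverse. It follows that nonzero vectors of $M_0$ have length $\gg1$, and that $M_0^\ast\supset M^\ast$ has a basis of vectors of length $\ll1$. Furthermore, for independent $\vec h_1,\ldots,\vec h_i\in M_0^\ast$ the points of $M_0$ orthogonal to them form a lattice of rank $n-i$ and of determinant $\ll|\vec h_1\wedge\ldots\wedge\vec h_i|$.

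  Choose $\vec r\in M_0^\ast$ with $|\vec r-D\vec u|\ll1$ and set $\vec u'=\vec r/|\vec r|$. The product of the $n-1$ successive minima of $M_0\cap\vec r^\perp$ is $\ll D$. This proves $(ii)$, and also $(iii)$ in the case $Q=D^{(n-2)/(n-1)}$.

  In the remaining case there is a nonzero $\vec h\in M^\ast$ with $|\vec h|\leq Q$ and $\dist(\vec h,\R\vec u)\leq Q/D$. Set $t=Q/|\vec h|\geq1$. Then
  \[ \vec u=\alpha\vec h+\eta\vec x,\qquad\vec x\perp\vec h,\quad|\vec x|=1,\quad0\leq\eta\leq t/D. \]
  Choose $\vec r\in M_0^\ast$, not collinear with $\vec h$, such that $|\vec r-t\vec x|\ll1$. The vector $\alpha\vec h+(\eta/t)\vec r$ lies within $O(1/D)$ of $\vec u$, and we let $\vec u'$ be its normalization. The lattice $M_0\cap\vec h^\perp\cap\vec r^\perp$ is orthogonal to $\vec u'$ and has determinant $\ll|\vec h\wedge\vec r|\ll Q$. Vectors realizing its successive minima satisfy $(iii)$.
\end{proof}

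If $A$ satisfies \eqref{eq:norm} and its image is orthogonal to $\vec u$, then, with $\vec u'$ as in $(ii)$ or $(iii)$, the operator
\begin{equation} \label{eq:A_1}
  A_1=(1-\vec u'\otimes\vec u')A
\end{equation}
has image orthogonal to $\vec u'$, satisfies \eqref{eq:norm}, and $\|A_1-A\|=|\tr A(\vec u'-\vec u)|\ll q^2ZD$.

\section{Approximate factorization} \label{sec:factorization}

\begin{lemma} \label{l:factorization}
  Let $L$ be a fine lattice of rank $k+1$, $1\leq k\leq n-1$, with $\det L\geq e^{-O(\ell)}$. Let $\vec g_0\in L$ be primitive, $|\vec g_0|\leq\sigma$, $1\leq\sigma\ll D$, and let $\theta_1,\ldots,\theta_k\in[0,1]$. Let $A$ be an operator from $F$ to the span of $L$ which satisfies \eqref{eq:norm}. Suppose that $\vec g_0$ and the image of $A$ lie in a common $k$-dimensional subspace.

  Then there are a basis $\vec g_0,\ldots,\vec g_k$ of $L$ and vectors $\vec a_1,\ldots,\vec a_k\in F$ such that
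  \begin{equation} \label{eq:factorization}
    |\vec g_i|\lle qZD,\qquad|\vec a_i|\ll qD,\qquad
    \Big\|A-\sum_{i=1}^k(\vec g_i+\theta_i\vec g_0)\otimes\vec a_i\Big\|\lle qD.
  \end{equation}
  Moreover, there are orthonormal $\vec e_1,\ldots,\vec e_k\in F$ such that for all $\vec x\in F$
  \begin{equation} \label{eq:conditioning}
    \max\big(\sigma^{-1}|\langle\vec e_1,\vec x\rangle|,\,|\langle\vec e_2,\vec x\rangle|,\ldots,|\langle\vec e_k,\vec x\rangle|\big)
    \ll\frac{1}{qD}\max_{1\leq i\leq k}|\langle\vec a_i,\vec x\rangle|.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\pi$ be the orthogonal projection along $\vec g_0$. The rank of $\pi A$ is at most $k-1$, and $\ker A$ has codimension at most $1$ in $\ker\pi A$. So there are orthonormal $\vec e_1,\ldots,\vec e_k$ such that $\pi A$ vanishes on the orthogonal complement of $\vec e_2,\ldots,\vec e_k$, and $A$ vanishes on that of $\vec e_1,\ldots,\vec e_k$. With $\vec b_i=qD\vec e_i$ we have
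  \[ A=\sum_{i=1}^k\vec c_i\otimes\vec b_i,\qquad|\vec c_i|\leq qZD,\qquad\vec c_1=\alpha\vec g_0,\quad\alpha\in\R. \]

  By Lemma \ref{l:rounding} with modulus $1$, the lattice $\pi L$ contains a primitive system $\bar{\vec g}_2,\ldots,\bar{\vec g}_k$ with $|\bar{\vec g}_i-\pi\vec c_i|\lle1$. As $\pi L$ is fine, this system can be completed to a basis by a vector
  \[ \bar{\vec g}_1=\sum_{i=2}^k\xi_i\bar{\vec g}_i+\vec z,\qquad|\xi_i|\leq1,\quad|\vec z|\leq1. \]
  Lift the $\bar{\vec g}_i$ to $\vec g_i\in L$ and write $\vec g_i'=\vec g_i+\theta_i\vec g_0$. Each lift is determined up to $\Z\vec g_0$, so we can arrange that
  \begin{align*}
    & |\vec g_i'-\vec c_i-\tau_i\vec g_0|\lle1\quad\text{ with }\ |\tau_i|\leq1,\qquad i=2,\ldots,k, \\
    & \vec g_1'=\sum_{i=2}^k\xi_i\vec g_i'+\mu\vec g_0+\vec z\quad\text{ with }\ |\alpha|+1\leq\mu\leq|\alpha|+2.
  \end{align*}
  In particular, $|\vec g_i|\lle qZD$. Choose $\beta=\alpha\pm\sigma^{-1}$ so that $|\beta|=|\alpha|+\sigma^{-1}$. Then $|\beta|\leq\mu\leq2\sigma|\beta|$. Set
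  \[ \vec a_1=\frac1\mu\Big(\beta\vec b_1-\sum_{i=2}^k\tau_i\vec b_i\Big),\qquad
     \vec a_i=\vec b_i-\xi_i\vec a_1,\quad i=2,\ldots,k. \]
  These vectors have length $\ll qD$, and
  \begin{align*}
    \sum_{i=1}^k\vec g_i'\otimes\vec a_i-A
    & =\sum_{i=2}^k\vec g_i'\otimes\vec b_i+(\mu\vec g_0+\vec z)\otimes\vec a_1-A \\
    & =\sum_{i=2}^k(\vec g_i'-\vec c_i-\tau_i\vec g_0)\otimes\vec b_i+(\beta-\alpha)\vec g_0\otimes\vec b_1+\vec z\otimes\vec a_1.
  \end{align*}
  This gives \eqref{eq:factorization}. Finally, \eqref{eq:conditioning} follows from the relations $\vec b_i=\vec a_i+\xi_i\vec a_1$ for $i\geq2$ and $\beta\vec b_1=\mu\vec a_1+\sum_{i\geq2}\tau_i\vec b_i$.
\end{proof}

We can now round $n-1$ vectors and solve for the last one, as is done with the rows of a matrix in \cite{sarnak} and \cite{kamber_varju}.

\begin{corollary} \label{cor:crude}
  If $n\geq2$ and $A:F\to E$ is degenerate and satisfies \eqref{eq:norm}, then
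  \[ \dist(A,\cS)\lle q^2D\big(Z+D^{\frac1{n-1}}\big). \]
\end{corollary}

\begin{proof}
  By Lemma \ref{l:transference}\,$(ii)$ and \eqref{eq:A_1} we may assume that the image of $A$ lies in a hyperplane containing a primitive $\vec g_0\in M$ with $|\vec g_0|\ll D^{1/(n-1)}$. Apply Lemma \ref{l:factorization} with $L=M$ and all $\theta_i=0$. Write the element defining $\cS$ as $B_0=\sum_{i=0}^{n-1}\vec g_i\otimes\vec y_i^0$. The $\vec y_i^0\in K$ are independent modulo each prime divisor of $q$. Lemma \ref{l:rounding} gives a primitive system $\vec y_1,\ldots,\vec y_{n-1}$ with $\vec y_i\in\vec y_i^0+qK$ and $|\vec y_i-\vec a_i|\lle q$. Let $\La$ be the lattice it generates.

  The vectors $\vec y_0\in K$ for which $B=\sum_{i=0}^{n-1}\vec g_i\otimes\vec y_i$ has determinant $1$ form a coset of $\La$. Since $K$ is fine, this coset lies at distance at most $1$ from the span of $\La$. Since $\det B_0\equiv1\pmod q$, it meets $\vec y_0^0+qK$, and the intersection is a coset of $q\La$. We can therefore take $\vec y_0$ in the intersection with $|\vec y_0|\lle q^2D$. Then $B\in\cS$, and $\|B-A\|\lle q^2ZD+q^2D|\vec g_0|$ by \eqref{eq:factorization}.
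\end{proof}

\section{The main lemma} \label{sec:main_lemma}

The loss in Corollary \ref{cor:crude} comes from the covering radius of $\La$. We now reduce this radius by placing one generator of $\La$ close to a suitable rational combination of the others. We also allow $\La$ to have corank $j\geq1$, which leaves a problem of the same kind in dimension $j$.

\begin{lemma} \label{l:main}
  Let $1\leq j\leq n-3$, $1\leq Q\leq D$, $1\leq s\leq\sigma\ll Q$, and let $A:F\to E$ satisfy \eqref{eq:norm}. Suppose that a hyperplane containing the image of $A$ contains independent vectors $\vec w_1,\ldots,\vec w_{j+1}\in M$ with
  \[ |\vec w_1|,\ldots,|\vec w_j|\leq s,\qquad|\vec w_{j+1}|\leq\sigma. \]
  Then at least one of the following statements is true.

  $(i)$ There is a unit vector $\vec v\in F$ with $|A\vec v|\lle q^2ZD$ and $Q(K,\vec v)\leq Q/2$.

  $(ii)$ There are lattices $G$, $K'$ of rank $j$, a unimodular class $\cS'\subset G\otimes K'$ modulo $q$, and a degenerate operator $A'$ from the span of $K'$ to the span of $G$, such that $\|A'\|\leq\|A\|$ and
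  \begin{equation} \label{eq:reduction}
    \dist(A,\cS)\lle q^2D\big(Z+sQ^{-\frac1{n-j}}\big)+\dist(A',\cS').
  \end{equation}
  The lattices $s^{-1}G$ and $K'$ are fine and have determinants at least $e^{-O(\ell)}$. If $n>2j$, then $HK'$ is also fine for some
  \begin{equation} \label{eq:H}
    H\gge\big(D^{n-2j}/\sigma\big)^{\frac1{n-j+1}}.
  \end{equation}
\end{lemma}

\begin{proof}
  Set
  \[ k=n-1-j,\qquad\rho=\big\lceil Q^{\frac1{k+1}}\big\rceil,\qquad N=\rho^{k+1},\qquad\theta_i=\rho^i/N,\quad i=1,\ldots,k. \]
  Then $Q\leq N\ll Q$.

  \emph{Step 1: a basis of $M$.} Let $G$ be the intersection of $M$ with the span of $\vec w_1,\ldots,\vec w_j$, and let $\pi$ be the orthogonal projection along this span. The lattices $s^{-1}G$ and $\pi M$ are fine, and $\det G\det\pi M=\det M$, so both have determinant at least $e^{-O(\ell)}$. Let $\bar{\vec g}_0$ be a primitive vector of $\pi M$ collinear with $\pi\vec w_{j+1}$. Lemma \ref{l:factorization}, applied to $\pi M$, $\bar{\vec g}_0$ and $\pi A$, gives a basis $\bar{\vec g}_0,\ldots,\bar{\vec g}_k$ of $\pi M$ and vectors $\vec a_i$, $\vec e_i$. Lift this basis to $\vec g_0,\ldots,\vec g_k\in M$, and let $\vec g_{k+1},\ldots,\vec g_{n-1}$ be a basis of $G$. Write the element defining $\cS$ as
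  \[ B_0=\sum_{i=0}^{n-1}\vec g_i\otimes\vec y_i^0,\qquad\vec y_i^0\in K. \]

  \emph{Step 2: a subspace to be avoided.} This step is needed only for \eqref{eq:H}; if $n\leq2j$, we set $V=\{\vec 0\}$. Otherwise, let $V$ be the span of all $\vec h\in K^\ast$ such that
  \begin{equation} \label{eq:V}
    |\vec h|\leq H_0,\qquad|\langle\vec a_i,\vec h\rangle|\leq q\ell^3H_0,\quad i=1,\ldots,k,
  \end{equation}
  with $H_0$ to be chosen. Extend $\vec e_1,\ldots,\vec e_k$ to an orthonormal basis of $F$. By \eqref{eq:conditioning}, the first coordinate of such an $\vec h$ is $\lle\sigma H_0/D$, and the next $k-1$ coordinates are $\lle H_0/D$. Among any $k+2$ coordinates at least $k+2-(j+1)=n-2j$ belong to the first $k$. Hence the exterior product of any $k+2$ solutions of \eqref{eq:V} has norm
  \[ \lle\sigma D^{-(n-2j)}H_0^{k+2}. \]
  On the other hand, nonzero exterior products of vectors of $K^\ast$ have norm $\gg1$. Indeed, taking inner products with $n$ independent vectors of $K$ of length at most $1$ embeds $K^\ast$ in $\Z^n$ by a bounded operator. We can therefore fix $H_0\gge(D^{n-2j}/\sigma)^{1/(k+2)}$ so that $\dim V\leq k+1$.

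  Below we apply Lemma \ref{l:rounding} $k+1$ times to construct $\vec y_1,\ldots,\vec y_k,\vec y_0$, in this order. Each time, if $V$ contains a nonzero vector orthogonal to all the $\vec y_i$ already constructed, we take for $\phi$ the inner product with such a vector. As a result, no nonzero vector of $V$ will be orthogonal to all of $\vec y_0,\ldots,\vec y_k$.

  \emph{Step 3: the vectors $\vec y_1,\ldots,\vec y_k$.} By Lemma \ref{l:rounding} there is a primitive system $\vec y_1,\ldots,\vec y_k$ with $\vec y_i\in\vec y_i^0+qK$ and $|\vec y_i-\vec a_i|\leq q\ell^3$. Then $|\vec y_i|\lle qD$, and \eqref{eq:factorization} gives
  \begin{equation} \label{eq:top}
    \Big\|\pi A-\sum_{i=1}^k(\bar{\vec g}_i+\theta_i\bar{\vec g}_0)\otimes\vec y_i\Big\|\lle q^2ZD.
  \end{equation}
  The orthogonal complement $F_0$ of $\vec y_1,\ldots,\vec y_k$ has dimension $j+1$, while $(1-\pi)A$ has rank at most $j$. So there is a unit vector $\vec v\in F_0$ with $(1-\pi)A\vec v=\vec 0$. By \eqref{eq:top} we have $|A\vec v|\lle q^2ZD$. If $Q(K,\vec v)\leq Q/2$, we get $(i)$. We thus assume that $Q(K,\vec v)>Q/2$. By Lemma \ref{l:transference}\,$(i)$, applied to $K$, there is a basis of $K$ with
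  \begin{equation} \label{eq:f}
    |\vec f_i|\ll D/N,\qquad|\langle\vec f_i,\vec v\rangle|\ll1/N.
  \end{equation}

  \emph{Step 4: the vector $\vec y_0$.} Take a unit vector $\vec v_1\in F_0$ orthogonal to $\vec v$. Apply Lemma \ref{l:rounding} with the basis \eqref{eq:f} and with
  \[ \vec a=\frac1N\Big(\ell^3qD\,\vec v_1+\sum_{i=1}^k\rho^i\vec y_i\Big). \]
  We get $\vec y_0\in\vec y_0^0+qK$ such that the system $\vec y_0,\ldots,\vec y_k$ is primitive and
  \[ \vec p:=N\vec y_0-\sum_{i=1}^k\rho^i\vec y_i=\ell^3qD\,\vec v_1+Nq\sum_{i=1}^nt_i\vec f_i,\qquad|t_i|\ll\ell^2. \]
  Since $\ell$ is large, \eqref{eq:f} implies
  \begin{equation} \label{eq:p}
    |\vec p|\lle qD,\qquad|\langle\vec p,\vec v\rangle|\lle q,\qquad\langle\vec p,\vec v_1\rangle\geq qD.
  \end{equation}
  Let $\La$ be the lattice generated by $\vec y_0,\ldots,\vec y_k$. For $m=0,\ldots,k$ it contains the vector
  \[ \rho^m\vec y_0-\sum_{k-m<i\leq k}\rho^{m+i-k-1}\vec y_i=\frac{\rho^m}{N}\,\vec p+\sum_{1\leq i\leq k-m}\frac{\rho^{m+i}}{N}\,\vec y_i. \]
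  These vectors are independent, and all the coefficients on the right are at most $1/\rho$. Thus
  \begin{equation} \label{eq:Lambda}
    \La\text{ contains $k+1$ independent vectors of length }\lle qD/\rho.
  \end{equation}
  Set $B_1=\sum_{i=0}^k\vec g_i\otimes\vec y_i$. Then
  \[ \pi B_1=\sum_{i=1}^k(\bar{\vec g}_i+\theta_i\bar{\vec g}_0)\otimes\vec y_i+\frac1N\,\bar{\vec g}_0\otimes\vec p. \]
  As $|\bar{\vec g}_0|\leq\sigma\ll N$, it follows from \eqref{eq:top} and \eqref{eq:p} that
  \begin{equation} \label{eq:first_block}
    \|\pi(B_1-A)\|\lle q^2ZD.
  \end{equation}

  \emph{Step 5: the smaller problem.} Let $F_1=\La^\perp$, let $\pi_1$ be the orthogonal projection onto $F_1$, and let $K'=\pi_1K$. This is a fine lattice of rank $j$, with $\det K'=\det K/\det\La\geq e^{-O(\ell)}$. Its dual is $K^\ast\cap F_1$. If $n>2j$, each vector of this dual lattice of length at most $H_0$ satisfies \eqref{eq:V}, so it lies in $V\cap F_1=\{\vec 0\}$. By Mahler's inequality $HK'$ is fine for some $H\gg H_0$, which gives \eqref{eq:H}.

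  The vector
  \[ \vec v'=\vec v-\frac{\langle\vec p,\vec v\rangle}{\langle\vec p,\vec v_1\rangle}\,\vec v_1 \]
  is orthogonal to $\vec y_1,\ldots,\vec y_k$ and $\vec p$, so it lies in $F_1$. We have $|\vec v'|\geq1$ and, by \eqref{eq:p} and \eqref{eq:norm}, $|A\vec v'|\lle q^2ZD$. Define $A'$ on $F_1$ to be zero on $\vec v'$ and to coincide with $(1-\pi)A$ on the orthogonal complement of $\vec v'$. Then $A'$ is degenerate, $\|A'\|\leq\|A\|$, and
  \begin{equation} \label{eq:second_block}
    \big\|A'-(1-\pi)A|_{F_1}\big\|\lle q^2ZD.
  \end{equation}

  Since the system $\vec y_0,\ldots,\vec y_k$ is primitive, $G$ and $K'$ can be oriented so that
  \[ \det(B_1+B_2)=\det(B_2|_{F_1})\qquad\text{for all }B_2\in G\otimes K, \]
  where $B_2|_{F_1}$ is regarded as an element of $G\otimes K'$. Set $B_2^0=\sum_{i>k}\vec g_i\otimes\vec y_i^0$. Then $B_1+B_2^0\equiv B_0\pmod q$, so $B_2^0|_{F_1}$ defines a unimodular class $\cS'\subset G\otimes K'$ modulo $q$.

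  Each $B'\in\cS'$ is the restriction to $F_1$ of some $B_2\in B_2^0+q(G\otimes K)$, and then $B=B_1+B_2$ belongs to $\cS$. Write
  \[ B-A=\pi(B-A)+(1-\pi)(B-A)\pi_1+(1-\pi)(B-A)(1-\pi_1). \]
  The first term is estimated by \eqref{eq:first_block}, as $\pi B_2=0$. The second one has norm $\lle q^2ZD+\|B'-A'\|$ by \eqref{eq:second_block}, as $B_1\pi_1=0$. The third one lies in the real span of $G\otimes\La$. Adding an element of $q(G\otimes\La)$ to $B_2$ keeps $B$ in $\cS$ and changes only the third term. By \eqref{eq:Lambda} the covering radius of $q(G\otimes\La)$ is
  \[ \lle q^2Ds/\rho\leq q^2DsQ^{-\frac1{n-j}}, \]
  so the third term can be made this small. This proves \eqref{eq:reduction}.
\end{proof}

\section{Proof of Theorem \ref{t:lattices}} \label{sec:proof}

For $n=2,3$ the Theorem is contained in Corollary \ref{cor:crude}. Let $n\geq4$. We treat the dimensions in increasing order, since the case $n=4$ is used for $n\geq10$.

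Let $\vec u$ be a unit vector orthogonal to the image of $A$, and let $Q=Q(M,\vec u)$. Apply Lemma \ref{l:transference}\,$(iii)$ and replace $A$ by the operator \eqref{eq:A_1}. The hyperplane orthogonal to $\vec u'$ now contains the image of $A$ and the vectors $\vec w_1,\ldots,\vec w_{n-2}$. Setting $s_i=\max(1,|\vec w_i|)$ and renumbering, we have
\begin{equation} \label{eq:s}
  s_1\leq\ldots\leq s_{n-2},\qquad s_1\cdots s_{n-2}\ll Q\leq D^{\frac{n-2}{n-1}}.
\end{equation}
We apply Lemma \ref{l:main} with $s=s_j$ and $\sigma=s_{j+1}$, where $j$ is chosen as follows. In each case we check that statement $(ii)$ of that Lemma implies \eqref{eq:goal}.

\emph{Case 1: $4\leq n\leq9$, or $n\geq10$ and $s_1\leq Q^{1/(n-1)}$.} Take $j=1$. Then $A'=0$, and $\cS'$ consists of one operator, of norm at most $s_1\ll D$. For $n\geq10$ we have $s_1Q^{-1/(n-1)}\leq1$. For $n\leq9$ we get from \eqref{eq:s}
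\[ s_1Q^{-\frac1{n-1}}\ll Q^{\frac1{n-2}-\frac1{n-1}}\leq D^{\frac1{(n-1)^2}}=Z. \]
So \eqref{eq:reduction} implies \eqref{eq:goal}.

\emph{Case 2: $n\geq10$ and $s_1>Q^{1/(n-1)}$.} Here $Z=1$. Take $j=4$. By \eqref{eq:s},
\[ s_4^{n-5}\ll Q/s_1^3\leq Q^{\frac{n-4}{n-1}},\qquad s_5^{n-6}\ll Q/s_1^4\leq Q^{\frac{n-5}{n-1}}. \]
For $n\geq10$ we have
\[ \frac{n-4}{(n-1)(n-5)}\leq\frac1{n-4}\,,\qquad
   \frac{(n-2)(n-5)}{(n-1)^2(n-6)}\leq\frac{n-5}{n(n-6)}\leq\frac18\,. \]
Hence $s_4\ll Q^{1/(n-4)}$ and $s_4\leq s_5\ll D^{1/8}$. Thus \eqref{eq:reduction} and \eqref{eq:H} become
\[ \dist(A,\cS)\lle q^2D+\dist(A',\cS'),\qquad H\gge D^{\frac{n-8-1/8}{n-3}}\geq D^{15/56}. \]
Set $\lambda=s_4D^{1/9}\ll D^{17/72}$, and note that $17/72<15/56$. If $\lambda>H$, then $D\lle1$, and \eqref{eq:goal} follows from Corollary \ref{cor:crude}. If $\lambda\leq H$, then $s_4^{-1}G$ and $\lambda K'$ are fine lattices of rank $4$ with determinants at least $e^{-O(\ell)}$. Their tensor product contains the unimodular class $D^{1/9}\cS'$, and $\|D^{1/9}A'\|\leq q^2D^{1/9}D^2$. Since $\varkappa_4=1/9$, the case $n=4$ of the Theorem gives
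\[ \dist(D^{1/9}A',D^{1/9}\cS')\lle q^2D^{1/9}D. \]
So $\dist(A',\cS')\lle q^2D$, and \eqref{eq:goal} follows again.

Suppose now that Lemma \ref{l:main} yields statement $(i)$, with a vector $\vec v$. The operator $A_2=A(1-\vec v\otimes\vec v)$ satisfies \eqref{eq:norm}, and $\|A_2-A\|\lle q^2ZD$. The image of $\tr A_2$ is orthogonal to $\vec v$, and $Q(K,\vec v)\leq Q/2$. Transposition preserves norms and takes $\cS$ to a unimodular class in $K\otimes M$. So we may repeat the whole argument with $(K,M,\tr A_2,\vec v)$ in place of $(M,K,A,\vec u)$.

At each repetition $Q$ is at least halved, and we always have $1\leq Q\leq D$. Therefore statement $(ii)$ occurs after $O(\ell)$ repetitions. Each of them changes the operator by $\lle q^2ZD$, with the same constants, since $q$, $Z$, $D$, $\ell$ stay fixed and \eqref{eq:norm} is preserved. The total change is thus $\lle q^2ZD$. Theorem \ref{t:lattices} is proved.

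\section{The lower bound} \label{sec:lower}

The following example completes the proofs of Theorems \ref{t:main} and \ref{t:all_n}. As with the lower bounds in \cite{harman} and \cite{sardari}, the gap is found near a rational direction of small height.

\begin{proposition}
  Let $n\geq2$, let $T$ be large, and let $\vec b\in\R^{n-1}$ satisfy $|\vec b|^2=T/2-T^{2-n}$. Then the matrix
  \[ A=\begin{pmatrix} TI_{n-1} & \vec b \\ \tr{\vec b} & 1/2 \end{pmatrix} \]
  belongs to $\SL_n(\R)$, has norm $(1+o(1))T$, and $\dist(A,\SL_n(\Z))>\frac14\sqrt T$.
\end{proposition}

\begin{proof}
  We have $\det A=T^{n-1}(1/2-|\vec b|^2/T)=1$ and $\|A\|=T+O(\sqrt T)$. Suppose that
  \[ B=\begin{pmatrix} P & \vec x \\ \tr{\vec y} & d \end{pmatrix}\in\SL_n(\Z),\qquad\|B-A\|\leq\tfrac14\sqrt T. \]
  Then $P=T(I_{n-1}+o(1))$ and $|\vec x|,|\vec y|\ll\sqrt T$, so
  \[ d=\tr{\vec y}P^{-1}\vec x+\frac1{\det P}=\frac{\langle\vec x,\vec y\rangle}T+o(1). \]
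  Since $|\vec x-\vec b|$ and $|\vec y-\vec b|$ do not exceed $\frac14\sqrt T$,
  \[ \big|\langle\vec x,\vec y\rangle-|\vec b|^2\big|\leq\Big(\frac{\sqrt2}4+\frac1{16}\Big)T<0.42\,T. \]
  Hence $0<d<1$ for large $T$, which is impossible for an integer.
\end{proof}

\end{document}
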